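# A SHORT PROOF OF THE CHARDIN–ULRICH REGULARITY BOUNDS

Claude

*Autonomous unpublished manuscript*

*Abstract.* We reprove the theorem of Chardin and Ulrich that bounds Castelnuovo–Mumford regularity by the degrees of defining equations. The bound for the unmixed part comes from pushing forward one Koszul complex from a blow-up. The bound for an arbitrary defining ideal comes from cutting by one equation of a link at a time. Neither argument needs rational or F-rational singularities to be preserved under linkage. The second one also lowers the factor $(n+2)!/2$, for a scheme of dimension $n$, to $2^n+1$.

**Introduction.** Chardin and Ulrich [CU, Theorem 4.7] extended the regularity bound of Bertram, Ein and Lazarsfeld [BEL] to singular schemes, and proved a second bound for ideals that need not be saturated. We give a short proof of their theorem, over an arbitrary standard graded Gorenstein algebra (Theorem 4.1). For subschemes of projective space, the first half contains the following statement.

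**Theorem 0.1.** *Let $S\subset\mathbf P^N$ be an unmixed subscheme of codimension $r$ over a field of characteristic zero, cut out by forms of degrees $d_1\ge\dots\ge d_t\ge1$. Suppose that $S$ is a local complete intersection off a finite set and that its irrational locus has dimension at most one. Then either $S$ is a complete intersection, or*
$$\operatorname{reg}(S)\le d_1+\dots+d_r-r-1 .$$

The proof in [CU] shows that a generic link inherits rational singularities. De Fernex and Ein [dFE] obtained the bound for log canonical pairs by inversion of adjunction, but without the exceptional loci. Niu [N2] extended both results in $\mathbf P^N$, using multiplier ideals on a factorizing resolution to compute the Grauert–Riemenschneider sheaf of a generic link.

Our argument is closest to [BEL] and [N2]. It uses the residual scheme $X$ in the blow-up of $S$, which appears in [BEL] and [CU, 3.4]. (It is also noted in [dFE] that Bertram's argument on the blow-up [Be] extends to rational singularities.) The simplification is to push forward the Koszul resolution of $\omega_X$. Its terms have no higher direct images, and the result is the Koszul resolution of the ideal of $S$ modulo a complete intersection (Lemma 3.1). This is only needed off a finite set, which takes care of the exceptional loci.

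For the second half we obtain a better constant than the factor $(n+2)!/2$ of [CU].

**Theorem 0.2.** *Let $R$ be a polynomial ring over a field and $I$ an ideal of height $r\ge2$, not a complete intersection, generated by forms of degrees $d_1\ge\dots\ge d_t\ge 1$. Suppose that $S=\operatorname{Proj}(R/I)$ is a local complete intersection of dimension $n\ge1$. Suppose also that $S$ is F-rational in positive characteristic, or has at most isolated irrational singularities in characteristic zero. Then*
$$\operatorname{reg}(R/I)\le(2^n+1)(d_1+\dots+d_r-r-1).$$
*If $S$ is equidimensional, $2^n+1$ may be replaced by $n+2$.*

The proof in [CU] intersects $S$ with a generic link and shows that the intersection has singularities of the same kind. Niu [N1] adapted this to log canonical singularities, and Fall [Fa] used it to reach the factor $(n+1)!$ for $n\ge2$. We cut instead by a single equation $\beta$ of the link. Multiplication by $\beta$ factors through a Cohen–Macaulay ring, so the lower local cohomology of $R/I$ embeds in that of $R/(I,\beta)$ (Lemma 2.1). The section may be very singular, but the induction only needs a global generation property of its canonical sheaf, and adjunction supplies it.

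The use of equations of links as cohomological annihilators is due to Chardin and Philippon [CP] and to Chardin [Ch, 2.3, 3.2], who derived from it a bound linear in $n$ for the unmixed part [Ch, 4.1]. Here the idea is applied to $R/I$ itself. For smooth complex varieties a sharper bound is proved in [EHL].

One case of [CU, 4.7] assumes a lifting to the Witt vectors without specifying which data are lifted. We prove that case for liftings of the embedded scheme together with its equations; see the definition in Section 4. The other cases, and Theorems 0.1 and 0.2, do not involve this convention.

**1. Generic complete intersections.** In this section we fix the notation and prove the one general position statement that we need.

Throughout, $R$ is a standard graded Gorenstein algebra over a field $k$, with irrelevant ideal $\mathfrak m$. The ideal $I$ is generated by forms $f_1,\dots,f_t$ of degrees $d_1\ge\dots\ge d_t\ge1$ and has height $r$, where $0<r<t$. We put $Z=\operatorname{Proj}(R)$, $S=\operatorname{Proj}(R/I)$ and $n=\dim S\ge0$.

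Let $I^{top}$ be the intersection of the primary components of $I$ of height $r$. The schemes $S^{top}$ and $S^{low}$ are defined by $I^{top}$ and by $I:(I^{top})^\infty$. We write *lci* for "locally a complete intersection in $Z$". Where $S$ is lci, it is the disjoint union of $S^{top}$ and $S^{low}$.

For a graded module $M$, let $\operatorname{reg}(M)=\max\{i+\mu\mid H^i_{\mathfrak m}(M)_\mu\ne0\}$. The regularity of a subscheme is that of its homogeneous coordinate ring. With $\omega_R=R(a(R))$, set
$$a=a(R)+d_1+\dots+d_r,\qquad \sigma=\operatorname{reg}(R)+\sum_{i=1}^r(d_i-1)=a+n+1 .$$
If $B$ is the quotient of $R$ by a regular sequence of degrees $d_1,\dots,d_r$, then $B$ is Gorenstein of dimension $n+1$, with $\omega_B=B(a)$ and $\operatorname{reg}(B)=\sigma$.

As in [CU, 4.4], consider the forms
$$\alpha_i=f_i+\sum_{j>r}u_{ij}f_j\qquad(1\le i\le r),$$
where $u_{ij}$ is a form of degree $d_i-d_j$ in a basis $x_0,\dots,x_N$ of $R_1$, with indeterminate coefficients. Let $\mathbf A$ be the affine space of all these coefficients, $K$ its function field, and $\mathfrak b=(\alpha_1,\dots,\alpha_r)\subset R_K$. The field $K$ is infinite, and $I_K=\mathfrak b+(f_{r+1},\dots,f_t)$. Field extensions preserve regularity and commute with taking unmixed parts.

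Let $\pi:Y\to Z$ be the blow-up of $S$, with exceptional divisor $E$. The $f_j$ give sections of $\pi^*\mathcal O_Z(d_j)(-E)$ without common zero. The sections given in the same way by $\alpha_1,\dots,\alpha_r$ define a subscheme $\mathcal X\subset Y\times\mathbf A$, with generic fibre $X\subset Y_K$. Off $S$, the scheme $X$ is just $\operatorname{Proj}(R_K/\mathfrak b)$.

Finally, for $x\in S_K$ define $\delta(x)$ by requiring that the $\alpha_i$ span a subspace of dimension $r-\delta(x)$ in $\mathcal I_{S}\otimes\kappa(x)$.

**Lemma 1.1.** (a) *The sections defining $X$ form a regular sequence along $X$. Each local ring of $X$ is a localization of a polynomial ring over the corresponding local ring of $Y$. The forms $\alpha_1,\dots,\alpha_r$ are a regular sequence in $R_K$.*

(b) *Let $T\subset S$ be a locally closed subset along which $\mathcal I_S$ is minimally generated by $c$ elements. For $q\ge1$, the locus $\{\delta\ge q\}$ in $T_K$ has dimension at most $\dim T-q(c-r+q)$.*

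*Proof.* (a) At a point of $\mathcal X$ some section $f_j$ with $j>r$ is nonzero, since otherwise all the sections $f_1,\dots,f_t$ would vanish. Some $x_l$ is nonzero there too. Over the open set $V\subset Y$ where $x_lf_j\ne0$, the $i$-th equation can be solved for the coefficient of $x_l^{d_i-d_j}$ in $u_{ij}$, and this coefficient occurs in no other equation. So over $V$, the scheme $\mathcal X$ is the product of $V$ with an affine space of dimension $\dim\mathbf A-r$. This proves the first two claims. It follows that $\mathfrak b$ defines a subscheme of codimension $r$ off $S$. As $S$ also has codimension $r$, the ideal $\mathfrak b$ has height $r$.

(b) Fix $x\in T$. Let $P=\mathcal I_S\otimes\kappa(x)$, and let $P'\subset P$ be the span of $f_{r+1},\dots,f_t$, of dimension $c'$ say. As the coefficients vary, $(\alpha_1,\dots,\alpha_r)$ runs affine-linearly over all maps $\kappa(x)^r\to P$ that lift the surjection $\kappa(x)^r\to P/P'$ given by $f_1,\dots,f_r$. The kernel $Q$ of this surjection has dimension $r-c+c'$. The kernel of a lift is that of its restriction $Q\to P'$, which is an arbitrary linear map. The maps $Q\to P'$ whose kernel has dimension at least $q$ form a set that is empty or of codimension $q(c-r+q)$. Now count dimensions in $T\times\mathbf A$. $\square$

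**2. Cutting by one equation of a link.** This section bounds $\operatorname{reg}(R/I)$ by induction on the dimension. The first lemma is the inductive step, and the second handles schemes of dimension zero.

**Lemma 2.1.** *Let $\mathfrak b\subset I$ be generated by a homogeneous regular sequence of length $r$. Let $\beta\in\mathfrak b:I^{top}$ be a form that is regular on $R/I^{top}$. Then*
$$\operatorname{reg}(R/I)\le\max\{\operatorname{reg}(R/\mathfrak b),\ \operatorname{reg}(R/(I,\beta))\}.$$

*Proof.* The hypotheses give $I:\beta=I^{top}$, so there is an exact sequence
$$0\to(R/I^{top})(-\deg\beta)\xrightarrow{\ \beta\ }R/I\to R/(I,\beta)\to0 .$$
The first map factors through $R/\mathfrak b$, which has depth $n+1$. Hence $H^i_{\mathfrak m}(R/I)$ embeds in $H^i_{\mathfrak m}(R/(I,\beta))$ for $i\le n$. The remaining module $H^{n+1}_{\mathfrak m}(R/I)$ is a quotient of $H^{n+1}_{\mathfrak m}(R/\mathfrak b)$. $\square$

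**Lemma 2.2.** *Let $B$ be a standard graded Gorenstein algebra of dimension one. Let $\mathfrak a$ be a proper ideal generated by forms of degree at most $e$, where $e\ge2$. Then*
$$\operatorname{reg}(B/\mathfrak a)\le\operatorname{reg}(B)+e-2,$$
*unless $\mathfrak a$ is generated by a regular form of degree $e$. In that case $\operatorname{reg}(B/\mathfrak a)=\operatorname{reg}(B)+e-1$.*

*Proof.* The module $H^1_{\mathfrak m}(B/\mathfrak a)$ is a quotient of $H^1_{\mathfrak m}(B)$, so it satisfies the bound. The space $H^0_{\mathfrak m}(B/\mathfrak a)_\mu$ embeds in $H^1_{\mathfrak m}(\mathfrak a)_\mu$, which is dual to $\operatorname{Hom}(\mathfrak a,B)_{\operatorname{reg}(B)-1-\mu}$. So if the bound fails, there is a nonzero homogeneous map $\varphi:\mathfrak a\to B$ of degree at most $-e$. It sends the generators to degrees $\le0$, so $\varphi(g)=1$ for some $g\in\mathfrak a_e$. Then $\varphi(hg)=h$ for all $h\in B$, so $g$ is regular. Also $h=g\varphi(h)$ for all $h\in\mathfrak a$, so $\mathfrak a=(g)$. $\square$

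*Definition.* An embedded projective Gorenstein scheme has *property* (G) if, for each connected component $T$, the sheaf $\omega_T(\dim T+1)$ is generated by its global sections off a finite set.

This property is preserved by field extensions. It is the only consequence of the hypotheses on singularities that we use in this section. The next lemma is known. In positive characteristic it is due to Smith [S2], and the argument below follows Keeler [Ke].

We use two standard results. By Mumford's theorem, a coherent sheaf $\mathcal F$ with $H^i(\mathcal F(-i))=0$ for all $i>0$ is globally generated. The second is a form of Kodaira vanishing [Ko, 2.1]:

(KV) *In characteristic zero, if $g:V\to\mathbf P^N$ is a morphism from a smooth projective scheme, then $H^i((g_*\omega_V)(j))=0$ for all $i,j>0$.*

Recall also that $T$ has rational singularities if it is normal and Cohen–Macaulay and $\rho_*\omega_{\widetilde T}=\omega_T$ for a resolution $\rho:\widetilde T\to T$.

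**Lemma 2.3.** *An embedded projective Gorenstein scheme $T$ has property* (G) *if it has at most isolated irrational singularities in characteristic zero, or if it is F-rational in characteristic $p>0$.*

*Proof.* We may assume that $T$ is connected, of dimension $m\ge1$. In characteristic zero $T$ is reduced. The sheaf $(\rho_*\omega_{\widetilde T})(m+1)$ is globally generated by (KV) and Mumford's theorem, and it equals $\omega_T(m+1)$ off a finite set.

In characteristic $p$, parameter ideals are tightly closed, hence Frobenius closed. So Frobenius acts injectively on $H^m_x(\mathcal O_T)$ at every closed point $x$. By faithful flatness the same holds on a model of $T$ over a finitely generated field. We may therefore assume that the Frobenius map $F$ is finite. By duality, the trace $F^e_*\omega_T\to\omega_T$ is then onto for all $e$. For $e\gg0$ and $1\le i\le m$, Serre vanishing gives
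$$H^i\big((F^e_*\omega_T)(m+1-i)\big)=H^i\big(\omega_T(p^e(m+1-i))\big)=0 .$$
Thus $(F^e_*\omega_T)(m+1)$ is globally generated, and so is its quotient $\omega_T(m+1)$. $\square$

**Proposition 2.4.** *Assume that $S$ is lci and has property* (G)*, and that $\sigma\ge d_1\ge2$. Then*
$$\operatorname{reg}(R/I)\le(2^n+1)(\sigma-1).$$
*If $S$ is equidimensional, then $\operatorname{reg}(R/I)\le(n+2)(\sigma-1)$.*

*Proof.* Extending the ground field as needed, we construct forms $\beta_0,\dots,\beta_{n-1}$ of degrees $\sigma=e_0\le\dots\le e_{n-1}$ such that
$$I_j=(\beta_{j-1},\dots,\beta_0,f_1,\dots,f_t)$$
defines an lci scheme $S_j$ of dimension $n-j$ with property (G).

Suppose $I_j$ is constructed. Its generators are listed by decreasing degree. So Lemma 1.1(a) gives a complete intersection $\mathfrak b_j\subset I_j$ of height $r+j$ with $I_j=\mathfrak b_j+(f_{r+1},\dots,f_t)$. The $a$-invariant and the regularity of $R/\mathfrak b_j$ are
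$$a_j=a+\sum_{i<j}e_i,\qquad \sigma_j=\sigma+\sum_{i<j}(e_i-1)=a_j+\dim S_j+1 .$$

If $j<n$, put $e_j=\sigma_j$. By (G),
$$\omega_{S_j^{top}}(e_j-a_j)\ \text{ is globally generated off a finite set.}\tag{1}$$
The module $(\mathfrak b_j:I_j^{top})/\mathfrak b_j=\operatorname{Hom}(R/I_j^{top},R/\mathfrak b_j)$ has depth at least two. It is therefore the module of twisted global sections of its sheaf, which is $\omega_{S_j^{top}}(-a_j)$. At the generic points of $S_j^{top}$ we have $\mathfrak b_j=I_j$ by Lemma 1.1(b), so $\mathfrak b_j:I_j^{top}$ is the unit ideal there. Hence by (1), a general form $\beta_j$ of degree $e_j$ in $\mathfrak b_j:I_j^{top}$ is regular on $R/I_j^{top}$.

Let $D$ be the Cartier divisor that $\beta_j$ cuts on $S_j^{top}$. Along $S_j^{low}$ the ideal $I_j^{top}$ is the unit ideal, so $\beta_j$ lies in $\mathfrak b_j\subset I_j$ there. Thus $S_{j+1}=D\sqcup S_j^{low}$, which is lci of dimension $n-j-1$. It has property (G), because $\omega_D=\omega_{S_j^{top}}(e_j)|_D$ and $e_j\ge1$. This completes the construction.

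The ideal $I_n/\mathfrak b_n$ is generated in degrees at most $\sigma$. It contains no regular element, since $\dim R/I_n=1$. Lemmas 2.1 and 2.2 now give
$$\operatorname{reg}(R/I)\le\max\{\sigma_0,\dots,\sigma_{n-1},\operatorname{reg}(R/I_n)\}\le(\sigma_n-1)+(\sigma-1).$$
As $\sigma_n-1=2^n(\sigma-1)$, this is the first bound.

If $S$ is equidimensional, so is each $S_j$, and adjunction gives $\omega_{S_j}(-a_j)=\omega_S(-a)|_{S_j}$. Then (1) already holds with $e_j=\sigma$. Making this choice at every step gives $\sigma_n-1=(n+1)(\sigma-1)$, and the second bound follows. $\square$

**3. The residual scheme in the blow-up.** We return to the scheme $X$ of Section 1 and collect what is needed to apply Kodaira vanishing on it. Let $\mathcal M$ be the sheaf on $Z_K$ associated with $I_K^{top}/\mathfrak b$.

Near a point where $S$ is lci of codimension $c$, its local equations define a flat map to affine $c$-space, and $Y$ is the pull-back of the blow-up of the origin. Over a neighbourhood of such a point, $Y$ is therefore Gorenstein, $E$ is a $\mathbf P^{c-1}$-bundle over $S$, and
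$$\omega_Y=\pi^*\omega_Z((c-1)E),\qquad \mathbf R\pi_*\mathcal O_Y(jE)=\begin{cases}\mathcal I_S&\text{if } j=-1,\\ \mathcal O_Z&\text{if } 0\le j\le c-1.\end{cases}\tag{2}$$
These identifications are the identity off $S$, so they glue.

**Lemma 3.1.** *Over an open subset of $Z_K$ on which $S_K$ is lci, the scheme $X$ is Gorenstein of pure dimension $n$, and*
$$\mathbf R\pi_*\omega_X\simeq\mathcal M(a).$$
*The same holds if $X$ is formed in the blow-up of $S^{top}$ instead of $S$.*

*Proof.* In both cases $X$ is cut out by a regular sequence, by Lemma 1.1(a). Let $E_c$ be the part of $E$ over the components of codimension $c$, and put $\Delta=\sum_c(c-1-r)E_c$. By (2) and adjunction, $\omega_X(-a)=\mathcal O_Y(\Delta)|_X$. With $\mathcal F=\bigoplus_{i=1}^r\mathcal O_Z(-d_i)$, this sheaf has a Koszul resolution with terms
$$\pi^*\textstyle\bigwedge^j\mathcal F\otimes\mathcal O_Y(\Delta+jE),\qquad0\le j\le r .$$
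The coefficient $c-1-r+j$ of $E_c$ lies between $0$ and $c-1$, except that it is $-1$ when $c=r$ and $j=0$. By (2) the terms have no higher direct images, and their direct images form the complex
$$0\to\textstyle\bigwedge^r\mathcal F\to\dots\to\mathcal F\to\mathcal I_{S^{top}}\to0 .$$
Its maps are the Koszul maps of $\alpha_1,\dots,\alpha_r$, because this is true off $S$. So it is a resolution of $\mathcal M$. $\square$

The next lemma is a special case of Elkik's theorem [Elk], also used in [CU, 3.10]. We include her argument.

**Lemma 3.2.** *In characteristic zero, $Y$ has rational singularities over every point at which $S$ is lci and has a rational singularity.*

*Proof.* We work near the fibre over such a point. The projective bundle $E$ has rational singularities, so $Y$ is normal and Cohen–Macaulay along $E$. Take a resolution $\rho:\widetilde Y\to Y$ on which the strict transform $\widetilde E$ is smooth. The Grauert–Riemenschneider theorem says that $R^1\rho_*\omega_{\widetilde Y}=0$. Hence the residue map sends $\rho_*(\omega_{\widetilde Y}(\widetilde E))$ onto $\rho_*\omega_{\widetilde E}=\omega_E=\omega_Y(E)|_E$. Since
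$$\rho_*(\omega_{\widetilde Y}(\widetilde E))\subset(\rho_*\omega_{\widetilde Y})(E)\subset\omega_Y(E),$$
Nakayama's lemma gives $\rho_*\omega_{\widetilde Y}=\omega_Y$ along $E$. $\square$

The last lemma is used only in case (a)(iii) of Theorem 4.1. It is the vanishing argument of Deligne and Illusie, run on a generic fibre that need not be smooth over $K$.

**Lemma 3.3.** *Let $k$ be perfect of characteristic $p$, and let $\mathcal V$ be a smooth $k$-scheme with a flat lifting to $W_2(k)$. Let $\mathcal V\to\mathbf A$ be a morphism whose generic fibre $V$ is projective of pure dimension $n\le p$. Then $H^i(V,\omega_V\otimes L)=0$ for every ample $L$ and every $i>0$.*

*Proof.* By [DI, 2.1], the truncation $\tau_{<p}F_*\Omega^\bullet_{\mathcal V/k}$ is isomorphic to $\bigoplus_{i<p}\Omega^i_{\mathcal V/k}[-i]$ in the derived category. Localize to $V$, and write $\Omega^i$ for the locally free sheaf $\Omega^i_{\mathcal V/k}|_V$. For $m<n$ we get
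$$\bigoplus_{i+l=m}H^l(V,\Omega^i\otimes L^{-1})\simeq\mathbb H^m(V,F_*\Omega^\bullet\otimes L^{-1}).$$
The right side vanishes if $H^l(V,\Omega^i\otimes L^{-p})=0$ whenever $i+l=m$. Since $V$ is regular, $H^l(V,\Omega^i\otimes L^{-p^e})=0$ for $l<n$ and $e\gg0$. Descending induction on $e$ gives $H^m(V,L^{-1})=0$ for $m<n$. Serre duality concludes the proof. $\square$

**4. The regularity bounds.** We now state and prove [CU, Theorem 4.7], with the improved constant in part (b).

*Definition.* We say that $S^{top}$ *lifts to* $W_2(k)$ if there are flat $W_2(k)$-schemes $\widetilde S\subset\widetilde Z\subset\mathbf P^N_{W_2(k)}$ reducing to $S^{top}\subset Z$, such that each $f_j$ lifts to a section of $\mathcal O_{\widetilde Z}(d_j)$ vanishing on $\widetilde S$.

This holds, for example, if $R\to R/I^{top}$ lifts to a map of flat graded $W_2(k)$-algebras. In [CU] the lifting hypothesis serves to lift the link, and the definition records the data from which that lifting is built. We make no claim when $S^{top}$ lifts only as an abstract scheme.

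**Theorem 4.1.** *With the notation of Section 1, assume that $I$ is not a complete intersection.*

(a) *Suppose that one of the following holds:*

(i) $n=0$;

(ii) *$n=1$, $S^{top}$ is generically lci, and $Z$ is reduced;*

(iii) *$n\in\{2,3\}$, $\operatorname{char}(k)\ge n$, $S$ is lci, $S^{top}$ is smooth off a finite set and lifts to $W_2(k)$, $Z$ and $S^{low}$ are smooth, and $\dim S^{low}\le1$;*

(iv) *$\operatorname{char}(k)=0$, the irrational locus of $S^{top}$ has dimension at most one, and, off a finite set, $S$ is lci and $Z$ and $S^{low}$ have rational singularities.*

*Then*
$$\operatorname{reg}(S^{top})\le\sigma-1 .$$
*Suppose further that $d_r\ge2$ and $n\ge1$, and let $S''$ be a geometrically reduced link of $S^{top}$ by forms of degrees $d_1,\dots,d_r$. Then the inequality is strict exactly when $S''$ is non-degenerate and geometrically connected in codimension one.*

(b) *Suppose that $d_1\ge2$, $n\ge1$ and $S$ is lci. Suppose also that $S$ is F-rational in positive characteristic, or has at most isolated irrational singularities in characteristic zero. Then*
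$$\operatorname{reg}(R/I)\le(2^n+1)(\sigma-1)\le\frac{(n+2)!}{2}(\sigma-1),$$
*with the following exception: $R$ is a polynomial ring, $I=\ell\mathfrak a$ for a linear form $\ell$, and either $\mathfrak a$ is generated by linear forms, or $\dim R=3$ and $\mathfrak a$ is a complete intersection of three forms of degree $d_1-1$.*

*If $S$ is equidimensional, and either $r\ge2$ or $R$ is not a polynomial ring, then $\operatorname{reg}(R/I)\le(n+2)(\sigma-1)$.*

Schemes of F-rational type in characteristic zero, which [CU] also lists in (b), have rational singularities by [S1] and so are included.

*Proof.* (a) Put $A=R/I^{top}$. We first show that
$$H^i_{\mathfrak m}(A)_\mu=0\qquad\text{for } i\le n\text{ and }\mu>a.\tag{3}$$
We have $H^0_{\mathfrak m}(A)=0$, which settles case (i). For $1\le i\le n$, the space $H^i_{\mathfrak m}(A_K)_\mu$ embeds in $H^{i+1}_{\mathfrak m}(I^{top}_K/\mathfrak b)_\mu=H^i(\mathcal M(\mu))$. So it suffices to prove
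$$H^i(\mathcal M(a+j))=0\qquad\text{for } i,j>0.\tag{4}$$

*Case* (ii). Let $S'$ be the unmixed curve defined by $\mathfrak b:I_K^{top}$, so that $\mathcal M(a)=\omega_{S'}$. By Lemma 1.1(b), no component of $S'$ lies in $S_K$. Off $S_K$ it equals $X$, so it is reduced by Lemma 1.1(a). Hence $H^1(\omega_{S'}(j))$, which is dual to $H^0(\mathcal O_{S'}(-j))$, vanishes for $j>0$.

*Case* (iv). If $n\le1$ we are in case (i) or (ii), because a generically reduced Cohen–Macaulay scheme is reduced. So let $n\ge2$.

Remove from $Z_K$ the finite set in the hypothesis. By Lemma 1.1(b), $\delta$ is nonzero at only finitely many of the remaining irrational points of $S_K^{top}$. Remove these too, and call the resulting open set $U$. At the irrational points of $S_K^{top}$ in $U$ the $\alpha_i$ generate $\mathcal I_S$, so $X$ has no points over them. By Lemmas 3.2 and 1.1(a), $X$ therefore has rational singularities over $U$.

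Let $\mathcal G$ be the direct image on $Z_K$ of the canonical sheaf of a resolution of $X_{red}$. Lemma 3.1 gives $\mathcal G|_U\simeq\mathcal M(a)|_U$. Now $\mathcal M$ is the ideal sheaf of the unmixed scheme $S_K^{top}$ in a Cohen–Macaulay scheme of the same dimension $n\ge2$, so it has depth at least two at closed points. The isomorphism thus extends to a map $\mathcal G\to\mathcal M(a)$, whose kernel and cokernel have finite support. Consequently $H^i(\mathcal G(j))\to H^i(\mathcal M(a+j))$ is onto for $i>0$, and (4) follows from (KV).

*Case* (iii). To prove (3) we may assume that $k$ is algebraically closed. Form $Y$, $\mathcal X$ and $X$ by blowing up only $S^{top}$; this changes nothing off $S^{low}$. Lemma 1.1(b) gives three facts.

- At the singular points of $S_K^{top}$ we have $\delta=0$. So $X$ avoids them, and it is regular off $S_K^{low}$ by Lemma 1.1(a).
- On $S_K^{low}$ we have $\delta=0$, since $c-r+1\ge2>\dim S^{low}$. There the $\alpha_i$ are part of a regular system of parameters, so $X$ is regular there too.
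- On $S_K^{top}$ we have $\delta\le1$, since $n<4$. The fibre of $X$ over $x\in S_K^{top}$ is a projective space of dimension $\delta(x)-1$. So $X\to Z_K$ is finite, and $\mathcal O_X(1)$ is ample.

As $k$ is perfect, $X$ has a neighbourhood $\mathcal V$ in $\mathcal X$ that is smooth over $k$ and along which the defining sections form a regular sequence. Lifting a regular sequence to a flat $W_2(k)$-algebra gives a regular sequence with flat quotient. Hence $\widetilde S$ is lci in $\widetilde Z$, its blow-up is a flat lifting of $Y$, and the lifted $\alpha_i$ define a flat lifting of $\mathcal V$. Lemmas 3.3 and 3.1 now give (4).

*The bound.* Let $\mathfrak c\subset I^{top}$ be any complete intersection of degrees $d_1,\dots,d_r$, over any extension of $k$. Put $B=R/\mathfrak c$, $J=\mathfrak c:I^{top}$ and $M=I^{top}/\mathfrak c$. By local duality over $B$,
$$H^{n+1}_{\mathfrak m}(A)_\mu^{\,*}\simeq(J/\mathfrak c)_{a-\mu},\qquad H^{n}_{\mathfrak m}(A)_\mu^{\,*}\simeq\operatorname{coker}\big(B\to\operatorname{Hom}(M,B)\big)_{a-\mu}.\tag{5}$$
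Take $\mathfrak c=\mathfrak b$. Since $I$ is not a complete intersection, $J$ is a proper ideal. So $H^{n+1}_{\mathfrak m}(A)_\mu=0$ for $\mu\ge a$. Together with (3), this gives $\operatorname{reg}(A)\le a+n=\sigma-1$. It also shows that the inequality is strict if and only if
$$H^{n+1}_{\mathfrak m}(A)_{a-1}=0\quad\text{and}\quad H^n_{\mathfrak m}(A)_a=0 .$$

*Strictness.* Let $k$ be algebraically closed, and let $\mathfrak c$ link $S^{top}$ to $S''$. By (5) and $d_r\ge2$, the first condition says that $J_1=0$, that is, $S''$ is non-degenerate. Since $M=0:_BJ$, we have $\operatorname{Hom}(M,B)=\operatorname{End}(M)$. So the second condition says that $\operatorname{End}(M)_0=k$.

Up to a shift, $M$ is the canonical module of the reduced ring $C=R/J$, and we conclude as in [HH]. An endomorphism of degree zero is algebraic over $k$, so it acts by a constant on each irreducible component. As $M$ satisfies Serre's condition $S_2$, a family of constants defines an endomorphism exactly when it does so at every prime $\mathfrak p$ of height one in $C$. There $C_{\mathfrak p}$ is Cohen–Macaulay and $\operatorname{End}(M_{\mathfrak p})=C_{\mathfrak p}$, so the condition is that the constants agree on the components through $\mathfrak p$. Thus $\operatorname{End}(M)_0=k$ if and only if $S''$ is connected in codimension one.

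(b) If $R$ is not a polynomial ring, then $\operatorname{reg}(R)\ge1$. If $R$ is a polynomial ring and $r\ge2$, then $d_2\ge2$, because $I$ is not a complete intersection. In both cases $\sigma\ge d_1$, and Lemma 2.3 and Proposition 2.4 give the assertions.

It remains to treat a polynomial ring with $r=1$, so that $\dim R=n+2$. We may assume that $k$ is infinite. Write $I=\ell\mathfrak a$, where $\ell=\gcd(f_1,\dots,f_t)$ has degree $s\ge1$. The proper ideal $\mathfrak a$ is generated in degrees at most $e=\sigma+1-s$. Since $S$ is lci, the zero loci of $\ell$ and $\mathfrak a$ in $Z$ are disjoint. Hence $\dim R/\mathfrak a\le1$, and $\mathfrak a$ contains a regular sequence of $n+1$ forms of degree $e$.

If $e=1$, then $\operatorname{reg}(R/\mathfrak a)=0$. If $e\ge2$, apply Lemma 2.2 modulo that regular sequence. Either way,
$$\operatorname{reg}(R/I)=s+\operatorname{reg}(R/\mathfrak a)\le s+(n+2)(\sigma-s),$$
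with equality only if $e=1$ or $\mathfrak a$ is a complete intersection of $n+2$ forms of degree $e$.

If $s\ge2$, or if the inequality is strict, we get $\operatorname{reg}(R/I)\le(n+2)(\sigma-1)$, which suffices. Otherwise $s=1$, $e=\sigma$ and $\operatorname{reg}(R/I)=(n+2)(\sigma-1)+1$. This is at most $(2^n+1)(\sigma-1)$ when $\sigma\ge2$ and $n\ge2$. The cases $\sigma=1$ and $n=1$ are the stated exceptions. $\square$

Theorems 0.1 and 0.2 follow from (a)(iv) and (b) for a polynomial ring. The factor in (b) has to grow at least linearly with $n$: for $\sigma\ge2$, the ideal $I=x_0\,(x_0^\sigma,\dots,x_{n+1}^\sigma)$ defines a hyperplane in $\mathbf P^{n+1}$, and $\operatorname{reg}(R/I)=(n+2)(\sigma-1)+1$.
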